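\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\db}{\bar d}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Erd\H{o}s-Rothschild problem with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

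\begin{document}
\maketitle

\begin{abstract}
Let $F(G;k,s)$ be the number of ways to colour the edges of a graph $G$ with $s$ colours so that no copy of $K_k$ is monochromatic. The Erd\H{o}s-Rothschild problem asks which $n$-vertex graphs maximise this number. It has been studied for constant $s$, and we allow $s$ to grow with $n$.

For every $k\ge3$ and large $n$, we prove that $K_n$ is the unique extremal graph for all $s\ge C_k\log n$, except possibly in a window of multiplicative width $O(\log^2n)$ at $s=n^{2/(k+1)}$. The logarithm is best possible, since $K_n$ is not extremal when $s\le\log_{k-1}(n/2)$. Between $C_k\log n$ and the window, we also find the maximum up to a factor $1+o(1)$, and show that in almost every valid colouring of $K_n$ all colour classes are $(k-1)$-partite. The proof combines Lorentzian polynomials with the Schwarz lemma and hypergraph containers.
\end{abstract}

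\section{Introduction}

Let $k\ge3$ and $s\ge2$ be integers. Call a map $\chi:E(G)\to[s]$ a \emph{valid colouring} of the graph $G$ if none of its colour classes $\chi^{-1}(c)$ contains $K_k$. We write $F(G)=F(G;k,s)$ for the number of valid colourings, and $F(n)=F(n;k,s)$ for the largest value of $F(G)$ among graphs with vertex set $[n]$. A graph which attains this value is \emph{extremal}.

The problem of finding the extremal graphs goes back to Erd\H{o}s and Rothschild~\cite{ER} in 1974. Suppose first that $k$ and $s$ are fixed and $n$ is large. Yuster~\cite{yuster} settled the case $(k,s)=(3,2)$. Alon, Balogh, Keevash and Sudakov~\cite{abks} proved that the Tur\'an graph $T_{k-1}(n)$ is the unique extremal graph for $s\le3$, and that it is not extremal for $s\ge4$. The pairs $(3,4)$ and $(4,4)$ were solved in~\cite{abks,PY}, the pairs $(3,5)$ (asymptotically) and $(3,6)$ in~\cite{skokan}, and $(3,7)$ in~\cite{exact}. In general, Pikhurko, Staden and Yilma~\cite{psy} expressed the limit of $\log F(n)/\binom n2$ as the value of a finite optimisation problem. Pikhurko and Staden~\cite{stab,exact} derived stability and exact results from its solutions, under a condition which they call the extension property. We refer to~\cite{gpps} for other forbidden patterns.

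These results rely on the regularity lemma, so $n$ has to be enormous compared with $s$. For $s\le 3$ the required size of $n$ was reduced by H\`an and Jim\'enez~\cite{HJ}. Some restriction is needed: it was noted in~\cite{abks} that for $k\le n<s^{(k-2)/2}$ most colourings of $K_n$ are valid, so $K_n$ beats $T_{k-1}(n)$. An argument in the spirit of the local lemma shows that $K_n$ is in fact extremal until $n$ has order $s^{(k+1)/2}$ (Proposition~\ref{rosenfeld}). Past this point a typical edge of a random colouring lies in many monochromatic cliques, and such arguments stop working. To our knowledge, no extremal graph has been determined between this polynomial range and the range of the regularity lemma. We show that $K_n$ is still extremal when $n$ is exponential in $s$.

\subsection{Colourings from codes}

Put $q:=k-1$ and $\Omega:=[q]^s$, and let $d$ be the Hamming distance on $\Omega$. By a \emph{code} we mean a sequence $x=(x_1,\dots,x_n)\in\Omega^n$, with repetitions allowed. The $c$-th coordinates of its words split $[n]$ into $q$ parts, which we call the \emph{$c$-th partition} of $x$. If every edge $uv$ receives a coordinate in which $x_u$ and $x_v$ differ, then every colour class is $q$-partite, so the colouring is valid. The known optimal constructions are of this kind, with a bounded number of distinct words (see~\cite{exact}). Since the $q$ symbols can be permuted in each coordinate, it is natural to define
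\[
A(n;k,s):=\frac1{(q!)^s}\sum_{x\in\Omega^n}\ \prod_{1\le u<v\le n}d(x_u,x_v).
\]

\subsection{New results}

Our main result locates, up to a constant factor, the number of colours at which the complete graph first becomes extremal. Logarithms are natural unless a base is shown.

\begin{theorem}\label{main}
For every $k\ge3$ there are $C$ and $n_0$ such that the following hold for all $n\ge n_0$ and $s\ge2$.
\begin{enumerate}
\item If $C\log n\le s\le n^{2/(k+1)}/\log^2n$ or $s\ge3n^{2/(k+1)}$, then $K_n$ is the unique extremal graph.
\item If $s\le\log_{k-1}(n/2)$, then $K_n$ is not extremal.
\end{enumerate}
\end{theorem}

The substance of (i) is its first range. There we also count and describe the colourings.

\begin{theorem}\label{count}
For every $k\ge 3$ there is $C$ such that the following hold as $n\to\infty$, uniformly for $C\log n\le s\le n^{2/(k+1)}/\log^2n$.
\begin{enumerate}
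\item $F(n;k,s)=(1+o(1))A(n;k,s)$.
\item In almost every valid colouring of $K_n$, every colour class is $(k-1)$-partite.
\item If $\mathsf B$ is binomial with parameters $s$ and $1-\frac1{k-1}$, then
\[
\log F(n;k,s)=\binom n2\,\ex\log\max\{\mathsf B,1\}+sn\log(k-1)+O(n\log\log n).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{main} leaves two gaps: a constant factor at $s\approx\log n$, and the window between the two ranges in (i). We return to them in Section~\ref{conclude}. We do not determine the extremal graphs for fixed $s$.

\subsection{A sketch of the proof of Theorem~\ref{main}}

\emph{The weighted count.} Suppose that only colourings from codes are counted. Adding an edge $uv$ multiplies the count by the expected value of $d(x_u,x_v)$. The danger is that the other words leave a single favourable place in $\Omega$, which $x_u$ and $x_v$ then both occupy. This is what happens in the known solutions for fixed $s$. To rule it out for \emph{every} non-edge, we have to compare sums of size $\exp(n^2\log s)$ to within a factor smaller than $s$.

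The matrix of Hamming distances has just one positive eigenvalue. By a theorem of Lee, Oh and Seo~\cite{los}, the polynomial which counts weighted copies of $K_n$ is therefore Lorentzian in the sense of Br\"and\'en and Huh~\cite{bh}. The resulting inequality says nothing about two equal words, as their distance is zero. Our key step is to extend it to complex points of the unit ball, where it produces a holomorphic function with positive real part. We estimate this function at distance $1/\log n$ from the boundary and then extrapolate to the boundary. The conclusion is that a non-edge gains a factor $O(\log n)$, whereas an edge gains a factor of order $s$ (Theorem~\ref{weighted}).

\emph{From colourings to codes.} Using containers, we attach a code to every valid colouring of an extremal graph. We then bound the number of colourings in which some edge lies inside a part of the partition for its colour. For a single colour, we adapt the method of Balogh, Morris, Samotij and Warnke~\cite{bmsw} for sparse $K_k$-free graphs. Negative association lets us multiply the bounds for different colours. We apply the resulting estimate twice, first to show that the code is well spread and then to compare with the weighted count.

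\subsection{Organisation}

Section~\ref{codes} is about codes, and Section~\ref{colourings} relates colourings to codes. Theorems~\ref{main} and~\ref{count} are deduced in Section~\ref{proofs}. Throughout, $k$ is fixed and implicit constants may depend on it. We identify a graph with its edge set.

\section{The weighted count of codes}\label{codes}

Let $\db:=(1-1/q)s$ and $p:=1/\db$, so that $1/s\le p\le2/s$. Regard $a\in\Omega$ as a real unit vector: replace each symbol by the corresponding one of $q$ unit vectors forming a regular simplex centred at $0$, and divide by $\sqrt s$. Then
\[
W(a,b):=1-\ip ab=p\,d(a,b).
\]
For a code $x$, write $y_{uv}:=\ip{x_u}{x_v}$. Let $Y:=\ip ab$, where $a\in\Omega$ is fixed and $b\in\Omega$ is uniform. This is the mean of $s$ independent centred variables in $[-1,1]$, and its law does not depend on $a$. Hence
\begin{equation}\label{Y}
\ex Y^{2j}=O_j(s^{-j})\quad\text{and}\quad\pr(|Y|>1/4)\le2\eu^{-s/32}.
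\end{equation}

\subsection{A coarse bound}

We start with a form of the linear programming bound for energy (see~\cite{yudin}). Let $\tau_\ell(t):=-\sum_{j=1}^\ell t^j/j$. For odd $\ell$, this function is non-increasing on $[-1,1]$ and is at least $\log(1-t)$ there. By~\eqref{Y},
\begin{equation}\label{lambda}
\lambda:=\ex\log\max\{1-Y,p\}=\ex\,\tau_5(Y)+O(s^{-3})=O(1/s).
\end{equation}
For a code $x$, let $\eps_j=\eps_j(x)$ be the Euclidean norm of $\frac1n\sum_ux_u^{\otimes j}-\ex\,b^{\otimes j}$, with $b$ uniform in $\Omega$.

\begin{lemma}\label{lp}
For every code $x$, every $v\in[n]$ and all $j,\ell\ge1$,
\begin{gather}
\eps_j^2=\frac1{n^2}\sum_{u,u'\in[n]}y_{uu'}^j-\ex Y^j,\qquad \frac1n\sum_{u\in[n]}y_{uv}^j\le\ex Y^j+\eps_j,\label{moments}\\
\sum_{u<u'}\tau_\ell(y_{uu'})=\frac{n^2}2\Big(\ex\,\tau_\ell(Y)-\sum_{j\le\ell}\frac{\eps_j^2}j\Big)+\frac n2\sum_{j\le\ell}\frac1j.\label{energy}
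\end{gather}
\end{lemma}

\begin{proof}
We have $\ip{a^{\otimes j}}{\ex\,b^{\otimes j}}=\ex Y^j$ for every $a\in\Omega$. Expanding the norm gives the first identity, and taking the inner product with the unit vector $x_v^{\otimes j}$ gives the inequality. To get~\eqref{energy}, sum the first identity over $j$ with weights $1/j$ and remove the terms with $u=u'$.
\end{proof}

\subsection{The Lorentzian property}

For $z:\Omega\to\mathbb C$ and $N\ge0$, define
\[
f_N(z):=\sum_{x\in\Omega^N}\ \prod_{i<j}W(x_i,x_j)\prod_iz(x_i),
\]
with $f_0=1$. If $z\ge0$ has at least $N$ points in its support, then $f_N(z)>0$, and we write $\mu_{N,z}$ for the distribution on $\Omega^N$ proportional to the summands. Let $z_0\equiv q^{-s}$ and $Z:=f_n(z_0)$, so that
\begin{equation}\label{AZ}
A(n;k,s)=(q!)^{-s}q^{sn}\db^{\binom n2}Z.
\end{equation}
Extend $W(a,b)=1-\ip ab$ to complex vectors by using the Hermitian inner product, linear in $a$. Let $W_a$ be the function $W(a,\cdot)$ on $\Omega$. Note that $f_{N+1}(z)=\sum_{a\in\Omega}z(a)f_N(zW_a)$. Given $N$ and $z\ge0$, put
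\[
B(a,b):=W(a,b)\,f_N(zW_a\overline{W_b}),\qquad
S(a,b):=\frac{f_N(zW_a\overline{W_b})\,f_{N+2}(z)}{f_{N+1}(zW_a)\,\overline{f_{N+1}(zW_b)}}.
\]
For real vectors in the unit ball, the next lemma follows from~\cite[Theorem~3.1]{los}. We include a proof by the usual `trickle-down' argument (see~\cite{opp,bh}).

\begin{lemma}\label{lorentz}
On any finite set of complex vectors, the Hermitian matrix $(B(a,b))$ has at most one positive eigenvalue.
\end{lemma}

\begin{proof}
First replace $\Omega$ by any finite set $X$ of real vectors of norm less than $1$, assume that $z>0$ on $X$, and index $B$ by $X$. We use induction on $N$. For $N=0$, $B$ is the all-ones matrix minus a Gram matrix. For $N\ge1$, consider the symmetric trilinear form on $\mathbb R^X$ with entries
\[
T(a,b,c):=W(a,b)W(a,c)W(b,c)f_{N-1}(zW_aW_bW_c).
\]
Then $B=T(\cdot,\cdot,z)$. By induction applied to $zW_c$, each $T(\cdot,\cdot,c)$ has at most one positive eigenvalue, so
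\[
T(v,z,c)^2\ge T(v,v,c)\,T(z,z,c)\quad\text{for all }v\in\mathbb R^X.
\]
Let $E$ be the diagonal matrix with entries $E_c:=(Bz)_c/z_c>0$. If $Bv=\theta Ev$, the inequality becomes $\theta^2E_cv_c^2\ge z_cT(v,v,c)$. Summing over $c$ gives $\theta^2\ge\theta$ when $v\ne0$. The positive matrix $E^{-1}B$ has the positive eigenvector $z$ with eigenvalue $1$. By the Perron-Frobenius theorem its other eigenvalues are less than $1$, and hence at most $0$. It is similar to $E^{-1/2}BE^{-1/2}$, so $B$ has exactly one positive eigenvalue.

By continuity we may allow $z\ge0$ and vectors of norm $1$. Extending $z$ by zero outside $\Omega$ proves the lemma for real vectors in the closed unit ball. Finally, $B(a,b)$ is a polynomial in $a$ and $\bar b$. On polynomials of bounded degree, evaluation at a complex point is a linear combination of evaluations at finitely many real points of the ball. So the general matrix has the form $LB_0L^*$, where $B_0$ is a matrix of the kind already treated.
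\end{proof}

\begin{corollary}\label{psd}
Let $z\ge0$.
\begin{enumerate}
\item If $a$ and $b$ have norm at most $1$, then $|B(a,b)|^2\ge B(a,a)B(b,b)$.
\item Suppose that $f_{N+2}(z)>0$. Then $f_{N+1}(zW_a)\ne0$ whenever $B(a,a)>0$, and the kernel $1-W(a,b)S(a,b)$ is positive semidefinite on $\{a:f_{N+1}(zW_a)\ne0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the lemma for two vectors, as $B(a,a),B(b,b)\ge0$. For (ii), add $\Omega$ to the index set and view $z$ as a vector. Then $B(a,z)=f_{N+1}(zW_a)$ and $B(z,z)=f_{N+2}(z)>0$. The form $B$ is negative semidefinite on the $B$-orthogonal complement of $z$. Hence the kernel $B(a,z)B(z,b)/B(z,z)-B(a,b)$ is positive semidefinite, which gives both assertions.
\end{proof}

\subsection{Two copies of one word}

Corollary~\ref{psd} gives $S(a,b)\le2/W(a,b)$ for distinct words $a,b$, but no bound for $a=b$. The following lemma supplies one, and is the core of the paper.

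\begin{lemma}\label{key}
There is an absolute constant $C_0\ge1$ with the following property. Let $n\ge N+2$ and $\xi\in\Omega$. Suppose that $z\ge0$, that the support of $z$ has at least $n$ points, and that $|\ip\xi a|\le1/4$ for all $a$ in the support. Then $S(\xi,\xi)\le C_0\log n$.
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. Let $\ell:=\lceil\log n\rceil$ and $r:=\eu^{-1/\ell}$. For complex $\zeta$ with $|\zeta|\le1$, write $S_\zeta:=S(\zeta\xi,\xi)$. For $|\zeta|<1$, put
\[
\rho:=\Big|\frac{\zeta-r}{1-r\zeta}\Big|,\qquad L_\zeta:=-\log(1-\rho^2)=\log\frac{|1-r\zeta|^2}{(1-|\zeta|^2)(1-r^2)}.
\]
We have $B(\zeta\xi,\zeta\xi)>0$ for $|\zeta|<1$. By Corollary~\ref{psd}(ii), applied to $\zeta\xi$ and $\xi$, the function $g(\zeta):=(1-\zeta)S_\zeta$ is holomorphic in the open unit disc and satisfies $|1-g|<1$. In particular
\begin{equation}\label{Sr}
0<S_r\le2/(1-r)=O(\log n).
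\end{equation}
As $g$ has positive real part, the Schwarz lemma applied to $(g-g(r))/(g+g(r))$ gives
\[
\big|\log|g(\zeta)/g(r)|\big|\le\log\frac{1+\rho}{1-\rho}\le L_\zeta+\log4.
\]
The same holds for the function $1-\zeta$. Therefore
\begin{equation}\label{harnack}
\big|\log|S_\zeta/S_r|\big|\le2L_\zeta+3.
\end{equation}

Let $\ex_1$ and $\ex_0$ denote expectation under $\mu_{N,\,zW_\xi W_{r\xi}}$ and $\mu_{N+1,\,zW_{r\xi}}$, respectively. For a sequence $x$ of words in the support of $z$, define
\[
\Pi_\zeta:=\prod_i\frac{1-\zeta\ip\xi{x_i}}{1-r\ip\xi{x_i}},\qquad X_\zeta:=\log|\Pi_\zeta|.
\]
Directly from the definition of $S$,
\begin{equation}\label{ratio}
S_\zeta/S_r=\ex_1\Pi_\zeta\,/\,\ex_0\Pi_\zeta\qquad\text{for }|\zeta|<1\text{ and for }\zeta=1.
\end{equation}

\begin{claim}\label{conc}
Let $|\zeta|<1$ and $\ex\in\{\ex_0,\ex_1\}$. Then $\log\ex\,\eu^{t(X_\zeta-\ex X_\zeta)}\le t^2L_\zeta$ for every integer $t$, and $\big|\log|\ex\,\Pi_\zeta|-\ex X_\zeta\big|\le L_\zeta$.
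\end{claim}

\begin{proof}[Proof of Claim]
Take any distribution $\mu_{N',z'}$ in which $z'$ has the same support as $z$. Corollary~\ref{psd}(i), applied with $N'$, $z'/W_{r\xi}^2$, $a=\zeta\xi$ and $b=r\xi$, shows that under this distribution
\begin{equation}\label{second}
\ex|\Pi_\zeta|^2\le\eu^{L_\zeta}|\ex\,\Pi_\zeta|^2\le\eu^{L_\zeta}(\ex|\Pi_\zeta|)^2.
\end{equation}
Tilting such a distribution by a power of $|\Pi_\zeta|$ gives another one of the same form. So $\Gamma(t):=\log\ex\,\eu^{t(X_\zeta-\ex X_\zeta)}$ satisfies $\Gamma(t+1)-2\Gamma(t)+\Gamma(t-1)\le L_\zeta$ for all $t$. Also $\Gamma\ge0$ and $\Gamma(0)=0$. Hence $\Gamma(\pm1)\le L_\zeta$, and by induction $\Gamma(t)\le\binom{|t|+1}2L_\zeta\le t^2L_\zeta$ for integers $t$. Finally, by~\eqref{second}, $\log|\ex\,\Pi_\zeta|-\ex X_\zeta$ lies between $(\Gamma(2)-L_\zeta)/2$ and $\Gamma(1)$.
\end{proof}

Together with~\eqref{harnack} and~\eqref{ratio}, the claim gives
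\begin{equation}\label{means}
|\ex_1X_\zeta-\ex_0X_\zeta|\le4L_\zeta+3\qquad\text{for }|\zeta|<1.
\end{equation}

We now recover $X_1$ from the values on the circle $|\zeta|=r$. Let $\psi$ be the even function equal to $\eu^t$ on $[0,1]$, to $\eu(2-t)$ on $[1,2]$ and to $0$ on $[2,\infty)$. Define the real function
\[
\omega(\theta):=\frac1{2\pi}\sum_{j\in\mathbb Z}\psi(j/\ell)\eu^{ij\theta},\qquad\theta\in[-\pi,\pi].
\]
Since $\psi'$ has bounded variation, the absolute values of the second differences of $\psi(j/\ell)$ sum to $O(1/\ell)$. Thus $|1-\eu^{i\theta}|^2|\omega(\theta)|=O(1/\ell)$. Also $|\omega|=O(\ell)$, so $|\omega(\theta)|=O(\ell/(1+\ell^2\theta^2))$. For $\zeta=r\eu^{i\theta}$ we have
\[
L_\zeta=\log\Big(1+\frac{4r^2\sin^2(\theta/2)}{(1-r^2)^2}\Big)\le\log(1+\ell^2\theta^2).
\]
In all integrals below, $\zeta=r\eu^{i\theta}$ and $\theta$ runs over $[-\pi,\pi]$. The last two estimates show that
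\begin{equation}\label{kernel}
\int|\omega|\,(1+L_\zeta)\,d\theta=O(1).
\end{equation}
Write $X_\zeta=\operatorname{Re}\sum_{j\ge1}\phi_j(\zeta^j-r^j)$, where $\phi_j:=-\frac1j\sum_i\ip\xi{x_i}^j$ satisfies $|\phi_j|\le n4^{-j}$. The number $r^j\psi(j/\ell)$ equals $1$ for $j\le\ell$ and always lies in $[0,1]$. So, for every $x$,
\[
\Big|X_1-\int\omega X_\zeta\,d\theta\Big|=\Big|\sum_{j>\ell}\phi_j\big(1-r^j\psi(j/\ell)\big)\Big|\le1.
\]
Let $t:=\lceil\int|\omega|\,d\theta\rceil=O(1)$. H\"older's inequality, Claim~\ref{conc} with $\pm t$, and~\eqref{kernel} give
\[
\log\ex_1\exp\int\omega\,(X_\zeta-\ex_1X_\zeta)\,d\theta\le\int\frac{|\omega|}t\,t^2L_\zeta\,d\theta=O(1).
\]
Hence $\log\ex_1\Pi_1\le\int\omega\,\ex_1X_\zeta\,d\theta+O(1)$. By Jensen's inequality, $\log\ex_0\Pi_1\ge\int\omega\,\ex_0X_\zeta\,d\theta-1$. Now~\eqref{ratio}, \eqref{means} and~\eqref{kernel} imply that $S_1/S_r=O(1)$, and~\eqref{Sr} completes the proof.
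\end{proof}

\subsection{Deleting edges}

In this subsection $n$ is large and $s\ge200\log n$, so that $\pr(|Y|>1/4)\le n^{-5}$. Put
\[
\kappa:=\frac1{\eu C_0\log n}.
\]
We first bound the weight of the codes in which some words are prescribed.

\begin{lemma}\label{pin}
Let $M\subseteq[n]$, let $\xi_u\in\Omega$ for $u\in M$, and let $J\subseteq\binom M2$. Let $z$ be the restriction of $z_0$ to the words $a$ with $|\ip{\xi_u}a|\le1/4$ for all $u\in M$. Then
\[
f_{n-|M|}\Big(z\prod_{u\in M}W_{\xi_u}\Big)\prod_{uv\in\binom M2\setminus J}W(\xi_u,\xi_v)\le(2\eu)^{|M|}\kappa^{-|J|}Z.
\]
\end{lemma}

\begin{proof}
Let $m:=|M|$. We may assume that $m\ge1$ and that the left-hand side is positive. For $U\subseteq M$, let $z_U:=z\prod_{u\in U}W_{\xi_u}$. These functions have a common support, of size at least $q^s/2\ge n$. Define
\[
\Phi(U):=\log f_{n-|U|}(z_U)+\sum_{uv\in\binom U2\setminus J}\log W(\xi_u,\xi_v),
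\]
and let $\Phi_j$ be the average of $\Phi$ over the $j$-subsets of $M$. Under $\mu_{n,z_0}$ each word is uniform, by symmetry. So $\eu^{\Phi_0}=f_n(z)\ge(1-n^{-3})Z\ge Z/2$. Symmetry also gives $f_{n-1}(z_0W_a)=Z$ for all $a\in\Omega$, so $\Phi_1\le\log Z$.

Fix $U$ with $|U|=j\le m-2$, and define $S$ using $z_U$ and $N=n-j-2$. For $u,v\in M\setminus U$, let $g_{uv}:=W(\xi_u,\xi_v)S(\xi_u,\xi_v)$. For $u\ne v$, consider the second difference
\[
\Phi(U\cup\{u,v\})-\Phi(U\cup\{u\})-\Phi(U\cup\{v\})+\Phi(U).
\]
If $uv\notin J$, it equals $\log g_{uv}\le g_{uv}-1$. If $uv\in J$, it equals $\log S(\xi_u,\xi_v)$. By the Cauchy-Schwarz inequality and Lemma~\ref{key}, this is at most $\log(C_0\log n)\le g_{uv}-1+\log(1/\kappa)$.

By Corollary~\ref{psd}(ii), the matrix $(1-g_{uv})$ is positive semidefinite, and its diagonal entries are $1$. Its entries have non-negative sum, so $\sum_{u<v}(g_{uv}-1)\le(m-j)/2$. Averaging over $u$, $v$ and $U$, we obtain
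\[
\Phi_{j+2}-2\Phi_{j+1}+\Phi_j\le\frac1{m-j-1}+\frac{|J|}{\binom m2}\log\frac1\kappa.
\]
Multiply by $m-j-1$ and sum over $0\le j\le m-2$. This gives
\[
\Phi_m\le m\Phi_1-(m-1)\Phi_0+m-1+|J|\log(1/\kappa)\le\log Z+m\log(2\eu)+|J|\log(1/\kappa).\qedhere
\]
\end{proof}

For a graph $G$ on $[n]$, define
\[
Z^+(G):=q^{-sn}\sum_{x\in\Omega^n}\ \prod_{uv\in G}\max\{W(x_u,x_v),\kappa\}.
\]

\begin{theorem}\label{weighted}
If $s\ge200\log n$ and $G$ has exactly $m$ non-edges, then $Z^+(G)\le(1+o(1))(4\eu^2/\kappa)^mZ$, where the $o(1)$ term depends only on $n$.
\end{theorem}

\begin{proof}
Call a pair $uv$ of distinct vertices \emph{atypical} for $x$ if $|y_{uv}|>1/4$. Let $M_0$ be the set of vertices in non-edges of $G$, so $|M_0|\le2m$. Let $M=M(x)$ consist of $M_0$ and all vertices in atypical pairs. Fix $M$ and the words $x_u$ for $u\in M$. Let $J$ consist of the non-edges of $G$ and the edges $uv$ inside $M$ with $W(x_u,x_v)<\kappa$. Every pair not inside $M$ is an edge with $W\ge3/4>\kappa$, and all words outside $M$ lie in the support of the function $z$ from Lemma~\ref{pin}. So the average over the words outside $M$ contributes at most
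\[
\kappa^{|J|-m}(2\eu)^{|M|}\kappa^{-|J|}Z=(2\eu)^{|M|}\kappa^{-m}Z.
\]

Let $j:=|M\setminus M_0|$. Each of these $j$ vertices lies in an atypical pair inside $M$. There are at most $n^j$ ways to name one such pair for each vertex, and the named pairs contain a forest with at least $j/2$ edges. For uniform words, the edges of a forest are atypical independently, each with probability at most $n^{-5}$. As there are at most $n^j$ choices of $M$,
\[
Z^+(G)\le(2\eu)^{2m}\kappa^{-m}Z\sum_{j\ge0}\big(2\eu\, n^2\cdot n^{-5/2}\big)^j.\qedhere
\]
\end{proof}

\section{From colourings to codes}\label{colourings}

In this section we work along an arbitrary sequence of pairs $(n,s)$ with
\begin{equation}\label{range}
n\to\infty,\qquad s\to\infty,\qquad s\le n^{2/(k+1)}/\log^2n.
\end{equation}
An $o(\cdot)$ term in a hypothesis stands for a fixed function along the sequence. Those in the conclusion depend only on these functions. Put
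\[
\Lambda_i:=n^{i-2}p^{\binom i2-1}=\big(np^{(i+1)/2}\big)^{i-2},\qquad\Lambda:=\min_{3\le i\le k}\Lambda_i,\qquad\Delta:=\lceil pn/\Lambda\rceil.
\]
By~\eqref{range}, we have $\log^4n\le\Lambda\le p^2n$ and $pn\ge\sqrt n$.

\subsection{Tools for sparse colour classes}

We use the following known results.

\emph{Containers}~\cite{bms,st}. For every $\delta>0$ there is $C'$ such that, for large $n$, there is a family $\cQ$ of at most $\exp(C'n^{2-2/(k+1)}\log n)$ graphs on $[n]$, each with at most $\delta n^k$ copies of $K_k$, such that every $K_k$-free graph on $[n]$ is contained in a member of $\cQ$. We let $\delta\to0$ so slowly that $\log|\cQ|=o(pn^2)$.

\emph{Stability.} For $Q\in\cQ$, let $\cV_Q$ be an equipartition of $[n]$ into $q$ parts whose complete $q$-partite graph differs from $Q$ in the fewest pairs. The removal lemma~\cite{efr}, Tur\'an's theorem and the Erd\H{o}s-Simonovits stability theorem~\cite{sim} imply the following. Every $Q\in\cQ$ has at most $(1-1/q)n^2/2+o(n^2)$ edges. For every $\gamma>0$ there is $\sigma>0$ such that, for large $n$, if $|Q|\ge(1-1/q)n^2/2-\sigma n^2$, then these two graphs differ in at most $\gamma n^2/10$ pairs.

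\emph{Janson's inequality}~\cite[Theorem~2.14]{jlr}. Let $R$ be a binomial random set, and let $(E_i)$ be finitely many non-empty sets, not necessarily distinct. Put $\mu:=\sum_i\pr(E_i\subseteq R)$ and $\bar\mu:=\sum\pr(E_i\cup E_j\subseteq R)$, where the second sum is over ordered pairs with $E_i\cap E_j\ne\emptyset$, including $i=j$. Then $R$ contains no $E_i$ with probability at most $\exp(-\mu^2/(2\bar\mu))$.

\emph{Negative association} (see~\cite{dr}). Suppose that the elements of a finite set independently receive at most one mark each from $[s]$, and let $R_c$ be the set of elements marked $c$. If the families $\cD_c$ are closed under taking subsets, then $\pr(R_c\in\cD_c\text{ for all }c)\le\prod_c\pr(R_c\in\cD_c)$.

\medskip
Call a partition $\cV=\{V_1,\dots,V_q\}$ of $[n]$ \emph{balanced} if each part has size at least $n/(2q)$. A pair of vertices is \emph{inner} if it lies in one part and \emph{crossing} otherwise. Given $G$ and $\cV$, let $R$ be the random graph which contains each crossing edge of $G$ independently with probability $1/(6s)$.

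\begin{lemma}\label{janson}
There is $c_1=c_1(k)>0$ such that the following holds for large $n$. Let $G$ have minimum degree $n-o(n)$ and let $\cV$ be balanced. Let $D'$ be a graph consisting of $t\ge1$ inner pairs, with maximum degree at most $\Delta$. Then $D'\cup R$ is $K_k$-free with probability at most $\exp(-c_1t\Lambda)$.
\end{lemma}

\begin{proof}
Consider the $k$-sets formed by an edge of $D'$ and one vertex from each other part, in which all $\binom k2-1$ crossing pairs are edges of $G$. There are $\Theta(tn^{k-2})$ of them. We apply Janson's inequality to their sets of crossing pairs, so $\mu=\Theta(t\Lambda_k)$.

Suppose that two of these $k$-sets share a crossing pair and meet in a set $I$ of size $i$. If $I$ contains an inner pair, then $i\ge3$, the sets share $\binom i2-1$ crossing pairs, and $I$ lies in at most $n^{k-i}$ of our sets. Otherwise they share $\binom i2$ crossing pairs. In this case $I$ lies in $O(\Delta n^{k-i-1})$ of our sets, as one sees by asking whether the edge of $D'$ meets $I$ and using $t\le\Delta n$. Hence
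\[
\bar\mu=O(\mu\Lambda_k)\Big(\sum_{i=3}^k\frac1{\Lambda_i}+\sum_{i=2}^{k-1}\frac\Delta{pn\Lambda_i}\Big)=O(\mu\Lambda_k/\Lambda).
\]
So $\mu^2/\bar\mu=\Omega(t\Lambda)$, as required.
\end{proof}

\subsection{The code of a colouring}

Let $c_2:=c_1/20$ and choose constants $0<\gamma\ll\eta\ll\beta\ll c_1,1/k$, each sufficiently small in terms of those to its right. Let $\sigma$ be given by stability for this $\gamma$. Call $Q\in\cQ$ \emph{small} if $|Q|<(1-1/q)n^2/2-\sigma n^2$.

For each $K_k$-free graph $T$ on $[n]$, fix a container $Q(T)\supseteq T$. We say that $T$ is \emph{regular} if $Q(T)$ is not small and $T$ has at most $\gamma pn^2$ inner edges with respect to $\cV_{Q(T)}$. If $T$ is not regular, put $\cV(T):=\cV_{Q(T)}$. If $T$ is regular, start from $\cV_{Q(T)}$ and move one vertex at a time, for as long as a move reduces the number of inner edges of $T$ by at least $\beta pn$. Let $\cV(T)$ be the result. There are at most $\gamma n/\beta$ moves, so $\cV(T)$ is balanced. Write $D(T)$ for the graph of inner edges of $T$ with respect to $\cV(T)$. For regular $T$ we have $|D(T)|\le\gamma pn^2$, and
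\begin{equation}\label{local}
\text{a vertex of degree above $2\beta pn$ in $D(T)$ has at least $\beta pn$ neighbours in each part.}
\end{equation}

A code $x$ \emph{represents} a valid colouring $\chi$ if its $c$-th partition is $\cV(\chi^{-1}(c))$ for every $c$. Every valid colouring is represented by exactly $(q!)^s$ codes, and these have the same values $y_{uv}$. Let $\nu(\chi)$ be the sum over $c$ of the matching numbers of the graphs $D(\chi^{-1}(c))$.

For any code $x$, the graph of pairs $uv$ with $x_u\ne x_v$ has at least $\prod_{u<v}\max\{d(x_u,x_v),1\}$ valid colourings. Averaging the logarithm over $x$ gives
\begin{equation}\label{lower}
F(n)\ge\db^{\binom n2}\eu^{\lambda\binom n2}.
\end{equation}

\begin{lemma}\label{flat}
Let $G$ be extremal. Then $G$ has minimum degree $n-o(n)$, and all but $o(F(G))$ of its valid colourings are represented by codes with $\eps_2=o(1)$.
\end{lemma}

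\begin{proof}
Assign to each valid colouring the tuple $(Q_1,\dots,Q_s)$ of containers of its colour classes. There are $|\cQ|^s=\eu^{o(n^2)}$ tuples. Given a tuple, let $a(e)$ be the number of $c$ with $e\in Q_c$. Call the tuple \emph{rich} if $\prod_{e\in G}a(e)\ge F(G)/(n|\cQ|^s)$. At most $F(G)/n$ colourings have a tuple which is not rich.

Fix a rich tuple. Put $a'(e):=pa(e)$ for $e\in G$, and $a'(e):=p$ for non-edges. By~\eqref{lambda} and~\eqref{lower}, $\sum_e\log a'(e)\ge-o(n^2)$, where the sum is over all pairs. The upper bound on $|Q_c|$ gives $\sum_e(a'(e)-1)\le o(n^2)$. Since $t-1-\log t\ge(t-1)^2/8$ on $(0,2]$, it follows that $\sum_e|a'(e)-1|=o(n^2)$. Thus $G$ has $o(n^2)$ non-edges, and
\begin{equation}\label{nearmean}
\sum_e|a(e)-\db|=o(sn^2).
\end{equation}
In particular, all but $o(s)$ of the $Q_c$ have $(1-1/q-o(1))n^2/2$ edges. By stability, the graphs $Q_c$ differ from the complete $q$-partite graphs on the $\cV_{Q_c}$ in $o(sn^2)$ pairs in total. So a code $x^0$ with partitions $\cV_{Q_1},\dots,\cV_{Q_s}$ satisfies
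\begin{equation}\label{xzero}
\sum_{u<v}|d(x^0_u,x^0_v)-\db|=o(sn^2).
\end{equation}

Let $b(e)$ be the number of $c$ such that $e\in Q_c$ and $e$ is inner for $\cV_{Q_c}$. Then $\sum_eb(e)=o(sn^2)$. The number of colourings with this tuple in which at least $t$ edges $e$ are inner for $\cV_{Q_{\chi(e)}}$ is at most
\[
2^{-t}\prod_{e\in G}(a(e)+b(e))\le2^{-t}\db^{\binom n2}\eu^{o(n^2)}.
\]
For a suitable $t=o(n^2)$, the sum of these bounds over all rich tuples is $o(F(G))$. For every other colouring with a rich tuple, the partitions $\cV(\chi^{-1}(c))$ are reached in at most $t/(\beta pn)=o(sn)$ moves altogether. A move changes fewer than $n$ distances, each by at most $1$. So~\eqref{xzero} also holds for the representing codes. Hence $\sum_{u<v}|y_{uv}|=o(n^2)$, and $\eps_2=o(1)$ by~\eqref{moments}.

For the minimum degree we use symmetrisation, as in~\cite{psy}. Let $uv$ be a non-edge. Obtain $G_u$ by giving $v$ the neighbourhood of $u$, and define $G_v$ similarly. Counting extensions of the valid colourings of $G-u-v$ and using the Cauchy-Schwarz inequality, we get $F(G)^2\le F(G_u)F(G_v)$. So $G_v$ is extremal too. Repeating this for all non-neighbours of $v$ produces an extremal graph in which they form an independent set. Every extremal graph has $o(n^2)$ non-edges, so $v$ has $o(n)$ non-neighbours.
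\end{proof}

\subsection{One colour class}

For the rest of the section, $G$ has minimum degree $n-o(n)$. A function $h:E(G)\to[1,s]$ is \emph{admissible} if
\[
\sum_{u:\,uv\in G}|1/h(uv)-p|=o(pn)\quad\text{for every vertex }v.
\]
Given such a function, put $w(e):=4/h(e)$, and let $w(P):=\prod_{e\in P}w(e)$ for $P\subseteq G$. At any vertex, the sum of $w$ over the incident edges is at most $5pn$, and the sum over those with $w>8p$ is $o(pn)$.

A \emph{certificate} is a triple $(P,\cD,t)$, where $P\subseteq G$, $\cD$ is a family of graphs closed under taking subgraphs, and $t\in\mathbb N$. It \emph{covers} $T$ if $D(T)\subseteq P\subseteq T$, $T\setminus D(T)\in\cD$, and $D(T)$ has matching number at most $t$. Its \emph{cost}, for a given partition $\cV$, is $w(P)\,\pr(R\in\cD)\,\eu^{c_2t\Lambda}$. The division into cases and the hypergraph $\cH$ in the next proof follow~\cite{bmsw}.

\begin{lemma}\label{cert}
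Let $h$ be admissible, $\cV$ balanced and $n$ large. There is a collection of certificates, of total cost at most $1/n$, which covers every regular $T\subseteq G$ with $\cV(T)=\cV$ and $D(T)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $T$ be such a graph and $D:=D(T)$. Let $D'$ be a largest subgraph of $D$ with maximum degree at most $\Delta$, and put $t:=|D'|$. Then $t$ is at least the matching number of $D$. Let $U$ be the set of vertices of degree $\Delta$ in $D'$. Every edge of $D\setminus D'$ meets $U$, and $|U|pn\le2t\Lambda$. Let $H$ be the set of vertices of $U$ whose degree in $D$ exceeds $2\beta pn$. Put $b:=|H|$, so $b\le\gamma n/\beta$.

In both cases below, $P$ is the union of $D'$ and pairwise edge-disjoint stars $E_v$ centred at the vertices $v\in U$, with $|E_v|\le2\beta pn$ for $v\notin H$. Thus $w(P)\le4^t\prod_vw(E_v)$. The total weight of all stars at a given vertex is at most $\eu^{5pn}$. The total weight of those with at most $2\beta pn$ edges is at most $\beta^{-2\beta pn}\eu^{5\beta pn}\le\eu^{\sqrt\beta pn}$. There are at most $n^{2t}4^t$ choices of $D'$ and $H$, and $\Lambda\ge\log^4n$. So, for given $t$ and $b$, the sum of $w(P)$ over all choices is at most
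\begin{equation}\label{entropy}
\eu^{3\sqrt\beta t\Lambda}\cdot\eu^{5bpn}\le\eu^{c_2t\Lambda}\cdot\eu^{5bpn},
\end{equation}
where the second factor accounts for the stars at $H$.

\medskip\noindent
\emph{Case 1: $bpn\le c_1t\Lambda/10$.} Take $P:=D$, assigning each edge of $D\setminus D'$ to an end in $U$. Let $\cD$ be the family of graphs whose union with $D'$ is $K_k$-free. By~\eqref{entropy} and Lemma~\ref{janson}, the total cost for given $t$ and $b$ is at most $\eu^{(2c_2+c_1/2-c_1)t\Lambda}\le\eu^{-c_1t\Lambda/10}$.

\medskip\noindent
\emph{Case 2: $bpn>c_1t\Lambda/10$.} Let $P$ consist of $D$ and all edges of $T$ which meet $H$. Assign each edge meeting $H$ to one of its ends in $H$, and each remaining edge of $D\setminus D'$ to an end in $U\setminus H$. By~\eqref{local}, we can arrange that for all $v\in H$ the star $E_v$ has at least $\beta pn/3$ leaves in each part. Indeed, a random assignment works by Chernoff's bound, as $pn\ge\sqrt n$.

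Put $\ell:=\lfloor\beta pn/6\rfloor$. We process the vertices of $H$ in increasing order and build a multiset $\cH$ of at most $b\ell^q$ members of $V_1\times\dots\times V_q$, starting from the empty one. A set of $i$ vertices, where $2\le i\le q$, is \emph{full} if it lies in at least $b\ell^q/(\eta n^i)$ current members. A tuple in $V_1\times\dots\times V_q$ is \emph{blocked} if it contains a full set or a non-edge of $G$. There are at most $\binom qi\eta n^i$ full $i$-sets, so at most $\eta'n^q$ tuples are blocked, where $\eta':=2^{q+1}\eta$.

The vertex $v$ \emph{fails} if $E_v$ has at least $\ell$ edges with $w>8p$. Otherwise, for each $j$, let $N_j$ consist of the first $\ell$ leaves of $E_v$ in $V_j$ whose edges have $w\le8p$. Then $v$ also fails if more than half of $N_1\times\dots\times N_q$ is blocked. If $v$ does not fail, we add the unblocked tuples of this product to $\cH$. Let $\cD$ be the family of graphs in which no member of the final $\cH$ spans a clique. As $T$ is $K_k$-free, $T\setminus D\in\cD$.

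\begin{claim}
Given the earlier stars, the total weight of the stars $E_v$ for which $v$ fails is at most $\eu^{-10pn}$.
\end{claim}

\begin{proof}[Proof of Claim]
Failures of the first kind have total weight at most $\eu^{5pn}(o(pn))^\ell/\ell!\le\eu^{-11pn}$. For the second kind we use an averaging device of Hoeffding~\cite{hoeffding}. Choose $q$ sequences of length $\ell$, with independent uniform entries in $[n]$. Let $\alpha$ be the proportion of blocked tuples among the $\ell^q$ tuples that take one entry from each sequence. The index set $\mathbb Z_\ell^q$ splits into translates of its diagonal, and the $\ell$ tuples in a translate are independent. By convexity, $\ex\,(1/\eta')^{\alpha\ell}\le2^\ell$, so $\pr(\alpha>1/2)\le(2\sqrt{\eta'})^\ell$. Thus failures of the second kind have total weight at most
\[
\eu^{5pn}(8p)^{q\ell}\,\frac{n^{q\ell}}{(\ell!)^q}\,(2\sqrt{\eta'})^\ell\le\eu^{5pn}\Big(2\sqrt{\eta'}\,(8\eu pn/\ell)^q\Big)^\ell\le\eu^{-11pn},
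\]
since $\eta\ll\beta$.
\end{proof}

By the claim, the systems of stars at $H$ with at least $b/2$ failures have total weight at most $2^b\eu^{-5bpn}\eu^{5bpn/2}\le\eu^{-2bpn}$. For every other system, $|\cH|\ge b\ell^q/4$, and each $i$-set with $2\le i\le q$ lies in at most $b\ell^q/(\eta n^i)+\ell^{q-i}$ members. Apply Janson's inequality to the cliques on the members of $\cH$. We get
\[
\frac{\mu^2}{\bar\mu}=\Omega\Big(\min_{2\le i\le q}\min\big\{\eta n^ip^{\binom i2},\,b\ell^ip^{\binom i2}\big\}\Big)=\Omega\big(\min\{\eta pn^2,\ \beta^qbpn\Lambda\}\big),
\]
because $n^ip^{\binom i2}=pn^2\Lambda_i$ and $(pn)^ip^{\binom i2}=pn\Lambda_{i+1}$. The implicit constants depend only on $k$. As $b\le\gamma n/\beta$ and $\Lambda\to\infty$, it follows that $\pr(R\in\cD)\le\eu^{-7bpn}$.

So, once $\pr(R\in\cD)$ is included, the factor $\eu^{5bpn}$ in~\eqref{entropy} can be replaced by $2\eu^{-2bpn}$. The total cost in Case~2, for given $t$ and $b$, is at most $2\eu^{2c_2t\Lambda-2bpn}\le2\eu^{-c_1t\Lambda/10}$. Summing over both cases, over $t\ge1$ and over $b\le n$ gives less than $1/n$.
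\end{proof}

\subsection{All colour classes}

\begin{proposition}\label{transfer}
Let $G$ have minimum degree $n-o(n)$ and let $x$ be a code. Let $h$ be admissible, with $h(uv)\ge d(x_u,x_v)$ for all $uv\in G$. Then
\[
\sum_\chi\eu^{c_2\Lambda\nu(\chi)}\le(1+o(1))\prod_{e\in G}h(e),
\]
where the sum is over the valid colourings of $G$ represented by $x$.
\end{proposition}

\begin{proof}
We may assume that all partitions of $x$ are balanced, as otherwise the sum is empty. Let $\delta_c(e)$ be $1$ if $e$ is crossing for the $c$-th partition and $0$ otherwise. To each colour $c$ of a colouring in the sum, with class $T$, we attach a \emph{label}:
\begin{itemize}
\item if $D(T)=\emptyset$, the label is `clean', and its cost is $1$;
\item otherwise, if $T$ is regular, the label is a certificate $(P_c,\cD_c,t_c)$ from Lemma~\ref{cert} covering $T$;
\item otherwise the label is the container $Q=Q(T)$; here $\cV_Q$ is the $c$-th partition.
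\end{itemize}
We define the cost of a container label as follows. If $Q$ is small, let $g_c$ be its indicator function and $\theta_c:=1$. If not, let $g_c$ be $1$ on the crossing edges of $Q$, $2$ on its inner edges and $0$ elsewhere, and let $\theta_c:=2^{-\gamma pn^2}$. In both cases $\theta_c\prod_{e\in T}g_c(e)\ge1$. The cost is
\[
\theta_c\exp\Big(c_2\Lambda n+\sum_{e\in G}\frac{g_c(e)-\delta_c(e)}{h(e)}\Big).
\]
By admissibility and the minimum degree, the sum here is at most $-\sigma pn^2+o(pn^2)$ for small $Q$, and at most $\gamma pn^2/5+o(pn^2)$ otherwise. Also $\Lambda n=o(pn^2)$. So the cost is $\eu^{-\Omega(pn^2)}$, and all container labels for $c$ together cost at most $1/n$.

We claim that the colourings with a given list of labels contribute at most $\prod_eh(e)$ times the product of the costs. This suffices, since $(1+2/n)^s=1+o(1)$.

Fix the labels, and assume that some colouring has them. Let $I$ be the set of colours labelled by containers. Let $P$ be the union of the sets $P_c$, which are disjoint. The edges of $P$ have prescribed colours. To each other edge $e\in G$, give independently a colour $c\notin I$ with weight $\delta_c(e)$, a colour $c\in I$ with weight $g_c(e)$, or a dummy colour with weight $h(e)-\sum_c\delta_c(e)$. The total weight available at $e$ is
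\[
h'(e):=h(e)+\sum_{c\in I}(g_c(e)-\delta_c(e))\in[0,3s],
\]
and it is positive for $e\notin P$. Normalise the weights to probabilities. A colour $c\notin I$ with $\delta_c(e)=1$ has probability at least $1/(3s)$. So we can mark $e$ by $c$ with probability exactly $1/(6s)$, and only when $e$ receives colour $c$. Mark the edges of $P$ independently with the same probabilities. The set $R_c$ of edges marked $c$ now has the law of $R$ for the $c$-th partition.

If the outcome is a colouring with the given labels, then $R_c\setminus P\in\cD_c$ for every $c$ with a certificate. Independently of this, $P$ is unmarked with probability at least $(5/6)^{|P|}$. By negative association, the number of colourings with the given labels is therefore at most
\[
\prod_{c\in I}\theta_c\cdot\prod_{e\in G\setminus P}h'(e)\cdot(6/5)^{|P|}\prod_c\pr(R_c\in\cD_c),
\]
where the last product is over the colours with certificates. Since $h'\le h\exp((h'-h)/h)$ and $(h'-h)/h\ge-1$, we have
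\[
\prod_{e\in G\setminus P}h'(e)\le\prod_{e\in G}h(e)\cdot\prod_{e\in P}\frac{\eu}{h(e)}\cdot\exp\sum_{e\in G}\frac{h'(e)-h(e)}{h(e)}.
\]
Finally, $6\eu/5<4$ and $\nu(\chi)\le\sum_ct_c+|I|n$. This proves the claim and the proposition.
\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{count}}\label{proofs}

\subsection{Very many colours}

The second range of Theorem~\ref{main}(i) is a direct application of Rosenfeld's counting argument~\cite{rosenfeld,ww}.

\begin{proposition}\label{rosenfeld}
If $s\ge3n^{2/(k+1)}$, then $F(G)\ge\frac s2F(G-e)$ for every graph $G$ on $[n]$ and every $e\in G$. In particular, $K_n$ is the unique extremal graph.
\end{proposition}

\begin{proof}
Use induction on the number of edges. The valid colourings of $G-e$ have $sF(G-e)$ extensions to $G$. In an invalid one, some copy $K$ of $K_k$ through $e$ is monochromatic. There are at most $n^{k-2}$ copies, and by induction each accounts for at most $sF(G\setminus K)\le s(s/2)^{1-\binom k2}F(G-e)$ extensions. As $\binom k2-1=(k-2)(k+1)/2\ge2$, the proportion of invalid extensions is at most $(2/3)^2<1/2$.
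\end{proof}

\subsection{The first application of Proposition~\ref{transfer}}

It suffices to prove the remaining statements along sequences of pairs $(n,s)$. Assume~\eqref{range} and let $G$ be extremal. Call a code \emph{flat} if it satisfies the bound $\eps_2=o(1)$ from Lemma~\ref{flat}. For a flat code, \eqref{Y} and~\eqref{moments} give $\sum_uy_{uv}^2=o(n)$, and hence $\sum_u|y_{uv}|=o(n)$, for every $v$. So
\[
h_1(uv):=\db\max\{1-y_{uv},1/10\}
\]
is admissible. We have $\tau_5(1)=-137/60>-\log10$, so $1\le h_1(uv)\le\db\,\eu^{\tau_5(y_{uv})}$ for all pairs $uv$. Combine Proposition~\ref{transfer} with~\eqref{lambda}, \eqref{energy} and~\eqref{lower}. For every flat code $x$, we obtain
\begin{equation}\label{first}
\sum_{\chi\text{ represented by }x}\eu^{c_2\Lambda\nu(\chi)}\le F(n)\exp\Big(-\frac{n^2\eps_4^2}8+O\Big(\frac{n^2}{s^3}+n\Big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
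Suppose that $K_n$ is extremal along a sequence with $n\to\infty$ and $n\ge2q^s$. By Ramsey's theorem $s\to\infty$, so~\eqref{range} holds. Also $\Lambda=p^2n\ge n/s^2$ for large $n$, as $s\le\log_2n$. Every code has at least $(n-q^s)/2\ge n/4$ disjoint pairs $uv$ with $x_u=x_v$. Such a pair is inner for every colour, so $\nu(\chi)\ge n/4$ for every valid colouring $\chi$ of $K_n$. Sum~\eqref{first} over the at most $q^{sn}$ flat codes. By Lemma~\ref{flat},
\[
1-o(1)\le\exp\Big(-\frac{c_2n^2}{4s^2}+O\Big(\frac{n^2}{s^3}+sn\Big)\Big).
\]
The right-hand side tends to $0$, a contradiction.
\end{proof}

\subsection{Logarithmically many colours}

From now on we assume both~\eqref{range} and $s\ge C\log n$, where $C\ge200$ is so large that $4\eu^2p/\kappa\le1/2$. Write $A:=A(n;k,s)$.

\begin{lemma}\label{many}
At least $(1-o(1))A$ colourings of $K_n$ have all their colour classes $q$-partite.
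\end{lemma}

\begin{proof}
There are $(q!)^sA$ pairs $(x,\chi)$ in which $x_u$ and $x_v$ differ in coordinate $\chi(uv)$ for all $u\neq v$. Choose one uniformly, so that $x$ has law $\mu_{n,z_0}$. With $N=n-2$ and $z=z_0$, the function $W(a,b)S(a,b)$ is the density of $(x_1,x_2)$ with respect to the uniform distribution on $\Omega^2$. By Corollary~\ref{psd}(ii), for any $\Omega'\subseteq\Omega$ the events $x_1\in\Omega'$ and $x_2\in\Omega'$ are negatively correlated. So each part of each partition of $x$ has size with mean $n/q$ and variance at most $n$. By Chebyshev's inequality, all $s$ partitions are balanced with probability $1-O(s/n)$.

Given such an $x$, the class of colour $c$ contains its crossing pairs independently, each with probability at least $1/s$. Apply Lemma~\ref{janson} with $G=K_n$ and with $D'$ a single pair. With probability at least $1-sn^2\eu^{-c_1\Lambda}$, the following holds for all $c$: any two vertices in the same part of the $c$-th partition are joined in colour $c$ to all vertices of a common $K_{q-1}$ of colour $c$. In that case each colour class has only one partition into $q$ independent sets, so $\chi$ lies in at most $(q!)^s$ pairs.
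\end{proof}

\begin{proof}[Proofs of Theorem~\ref{main}(i) and Theorem~\ref{count}]
Let $G$ be extremal, with $m$ non-edges. Sum~\eqref{first} over the flat codes with $\eps_4^2\ge C''(s^{-3}+s/n)$, where $C''$ is a large constant. The total is $o(F(n))$. So all but $o(F(G))$ valid colourings of $G$ are represented by flat codes with $\eps_4=O(s^{-3/2}+n^{-1/4})=o(1/\log n)$.

Fix such a code. By~\eqref{Y} and~\eqref{moments}, each vertex $v$ has $o(n/\log n)$ vertices $u$ with $|y_{uv}|>1/4$. Let
\[
h_2(uv):=\db\max\{1-y_{uv},\kappa\}.
\]
Then $|1/h_2(uv)-p|$ is at most $p/\kappa=O(p\log n)$ for these $u$, and at most $2p|y_{uv}|$ for the others. So $h_2$ is admissible. Every colouring is represented by $(q!)^s$ codes. Hence Proposition~\ref{transfer}, Theorem~\ref{weighted} and~\eqref{AZ} give
\[
F(G)\le(1+o(1))(q!)^{-s}q^{sn}\db^{\binom n2-m}Z^+(G)\le(1+o(1))(4\eu^2p/\kappa)^mA\le(1+o(1))2^{-m}A.
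\]
On the other hand, $F(G)\ge F(K_n)\ge(1-o(1))A$ by Lemma~\ref{many}. So $m=0$ for large $n$. With Proposition~\ref{rosenfeld}, this proves Theorem~\ref{main}(i). It also shows that $F(n)=F(K_n)=(1+o(1))A$, and that the colourings in Lemma~\ref{many} are almost all of the valid ones. These are parts (i) and (ii) of Theorem~\ref{count}.

For part (iii), note that $\log\db+\lambda=\ex\log\max\{\mathsf B,1\}$. By~\eqref{AZ}, it remains to show that $\log Z=\lambda\binom n2+O(n\log\log n)$. Theorem~\ref{weighted}, Jensen's inequality and $\kappa\ge p$ give
\[
(1+o(1))Z\ge Z^+(K_n)\ge\eu^{\lambda\binom n2}.
\]
Conversely, let $\ell$ be the least odd integer above $2\log n$. By~\eqref{Y}, $\ex\,\tau_\ell(Y)\le\lambda+O(n^{-2})$. Since $\log(1-t)\le\tau_\ell(t)$, it follows from~\eqref{energy} that $\log Z\le\lambda n^2/2+O(n\log\ell)$, as required.
\end{proof}

\section{Concluding remarks}\label{conclude}

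Our proof does not cover the window $n^{2/(k+1)}/\log^2n<s<3n^{2/(k+1)}$. A colour class has density about $1/s$, and the window contains the density at which a typical $K_k$-free graph stops being $(k-1)$-partite~\cite{bmsw}. So we do not expect Theorem~\ref{count} to hold throughout the window, and closing it seems to need a different argument. We do expect the extremal graph to stay the same.

\begin{conjecture}
For every $k\ge3$ there is $C$ such that $K_n$ is the unique extremal graph whenever $s\ge C\log n$ and $n$ is large.
\end{conjecture}

We have made no attempt to optimise $C$. It would be interesting to know whether the transition in Theorem~\ref{main} takes place at $s=(c_k+o(1))\log n$ for some constant $c_k$. If so, one would like to express $c_k$ in terms of codes, and to understand how the extremal graphs change from $K_n$ to the graphs with boundedly many parts that appear for fixed $s$.

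\end{document}
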